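\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmin}{\theta_{\min}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{Finiteness theorems for strictly Neumaier graphs\\ with a bounded eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
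Neumaier asked whether every non-complete edge-regular graph with a regular clique is strongly regular. The counterexamples are known as strictly Neumaier graphs. We prove that only finitely many of them have second largest eigenvalue at most $m$, and that their order is bounded by a polynomial in $m$. The same holds for smallest eigenvalue at least $-m$ if every vertex lies in a regular clique, so in particular for vertex-transitive graphs. For $m=3$ this condition is not needed. These results extend the Sims--Neumaier classification from strongly regular graphs to Neumaier graphs.
\end{abstract}

\section{Introduction}

In an \emph{edge-regular} graph all vertices have the same valency and all edges lie in the same number of triangles. A clique is \emph{regular}, with \emph{nexus} $e>0$, if each vertex not in the clique has exactly $e$ neighbours in it. Non-complete edge-regular graphs with a regular clique are called \emph{Neumaier graphs}, and those that fail to be strongly regular are called \emph{strictly Neumaier graphs}.

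Neumaier \cite{N81} asked in 1981 whether strictly Neumaier graphs exist. The first examples are due to Greaves and Koolen \cite{GK18}. Many infinite families have followed, among them the number-theoretic family of Abiad, Castryck, De Boeck, Koolen and Zeijlemaker \cite{ACDKZ} and those in \cite{ACDKV,EGKM,EGP,EGRZ,GK19,GT25,GT26}. Less is known in the opposite direction. Various parameter sets are excluded in \cite{ACDKZ,ADZ,EGP}. A strictly Neumaier graph cannot be both vertex- and edge-transitive \cite{N81}. Abiad, De Bruyn, D'haeseleer and Koolen \cite{ADDK} showed that it cannot be $1$-walk-regular or have exactly four distinct eigenvalues.

For strongly regular graphs there is a general structure theorem, due to Sims and Neumaier \cite{N79}. Once the smallest eigenvalue is fixed, all but finitely many of these graphs belong to three classical families, and by taking complements the same is true for the second largest eigenvalue. Neither half of strong regularity suffices for such a conclusion; see \cite{vDGK,GeK} for recent constructions of co-edge-regular graphs with a fixed smallest eigenvalue. One may therefore ask whether a regular clique can replace the missing half, or whether the many constructions of strictly Neumaier graphs can be carried out with a bounded eigenvalue. To our knowledge, the only earlier result on this question is the determination in \cite{ADDK} of the Neumaier graphs with smallest eigenvalue $-2$.

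In Section \ref{sec:second} we prove that for every $m$ there are only finitely many strictly Neumaier graphs with second largest eigenvalue at most $m$, and that their order is polynomial in $m$ (Theorem \ref{th:second}). So for these graphs the answer to Neumaier's question is, with finitely many exceptions, that one regular clique does force strong regularity. In Section \ref{sec:smallest} we prove the same for graphs with smallest eigenvalue at least $-m$ that are covered by their regular cliques (Theorem \ref{th:smallest}). This includes all vertex-transitive graphs and all graphs with a spread of regular cliques, such as those of \cite{ACDKV,ACDKZ,GK18,GT26}. Without any further assumption, we show that only finitely many strictly Neumaier graphs have smallest eigenvalue at least $-3$ (Theorem \ref{th:three}). The resulting classifications are Corollaries \ref{cor:second} and \ref{cor:smallest}. All proofs start from the quasi-cliques of Section \ref{sec:quasi}, which describe a graph up to a bounded number of errors per vertex. The main work is to show that there are no errors.

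\section{Preliminaries}

All graphs are finite and simple. We write $\theta_1$ and $\tmin$ for the second largest and the smallest eigenvalue of the adjacency matrix $A$. The symbols $I$, $J$ and $\one$ denote the identity matrix, the all-one matrix and the all-one vector, and $\|\cdot\|_F$ is the Frobenius norm. A vertex is not counted among its own non-neighbours. A Neumaier graph has \emph{parameters} $(v,k,\lambda;e,s)$ if it has $v$ vertices, valency $k$, $\lambda$ triangles on each edge, and a regular clique of size $s$ with nexus $e$. Then $1\le e\le s-1$.

\begin{theorem}[{\cite[Theorem 1.1]{N81}, \cite[Theorem 1]{EGP}}]\label{th:basic}
In a Neumaier graph with parameters $(v,k,\lambda;e,s)$, a clique is regular if and only if it has size $s$, and then its nexus is $e$. Moreover $s(k-s+1)=(v-s)e$ and $s(s-1)(\lambda-s+2)=(v-s)e(e-1)$.
\end{theorem}

With $t=k/(s-1)$ these equations become
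\begin{equation}\label{eq:par}
v=s+\frac{s(s-1)(t-1)}{e},\qquad \lambda=s-2+(t-1)(e-1).
\end{equation}
The complement has valency $\bar k=v-k-1\geq1$, and any two of its non-adjacent vertices have $\mu=v-2k+\lambda$ common neighbours. A regular clique becomes a coclique in which every other vertex has $d=s-e$ neighbours. Double counting gives
\begin{equation}\label{eq:copar}
s\bar k=(v-s)d,\qquad \mu(s-1)=\bar k(d-1).
\end{equation}
If $d=1$, then $\mu=0$, so the Neumaier graph is complete multipartite and strongly regular. Hence strictly Neumaier graphs have $d\ge2$ and $\mu\ge1$.

We will recognise strong regularity by the following criterion, whose short proof we include.

\begin{theorem}[\cite{ADDK}]\label{th:crit}
A strictly Neumaier graph satisfies $\theta_1>d-1$ and $\tmin<-t$.
\end{theorem}
\begin{proof}
Put $\theta=d-1$. By \eqref{eq:par}, the matrix $M=(A-\theta I)(A+tI)-teJ$ vanishes on the diagonal and on the edges, and $M\one=0$. So for every real $x$,
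\[
0=\tr M(A+xI)=\sum_i(\theta_i-\theta)(\theta_i+t)(\theta_i+x),
\]
where the $\theta_i$ are the eigenvalues of $A$ on $\one^\perp$. If $\theta_1\le\theta$ take $x=t$, and if $\tmin\ge-t$ take $x=-\theta$. All terms then have the same sign, so they vanish. Thus $M=0$, and the graph is strongly regular.
\end{proof}

A \emph{Latin square graph} is the collinearity graph of a net. A \emph{Steiner graph} is the block intersection graph of a Steiner $2$-design.

\begin{theorem}[Sims, Neumaier \cite{N79}]\label{th:sims}
For every $m$, all but finitely many connected strongly regular graphs with $\tmin\ge-m$ are complete multipartite graphs, Latin square graphs or Steiner graphs.
\end{theorem}

The next result is needed only to make our bounds polynomial, see Remark \ref{rem:ramsey}.

\begin{theorem}[{Jin, Milojevi\'c, Tomon and Zhang \cite[Theorem 1.2]{JMTZ}}]\label{th:clique}
Let $0<\gamma<1/10$ and let $D$ be sufficiently large in terms of $\gamma$. A graph with average degree $D$ and $|\tmin|\le D^\gamma$ has a clique of size at least $D^{1-4\gamma}$.
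\end{theorem}

\noindent\textbf{Convention.} From now on $m\ge2$ is an integer, and $O(X)$ denotes a quantity of absolute value at most $m^cX$ for some absolute constant $c$. We call a number \emph{large} if it exceeds $m^c$ for a sufficiently large absolute constant $c$. Nothing but the polynomial bounds is lost by thinking of $m$ as fixed.

\section{Quasi-cliques}\label{sec:quasi}

We need a version of the structure theory of Hoffman \cite{H73} and of Kim, Koolen and Yang \cite{KKY}. We give a proof in order to control the dependence on $m$. Put $K=8m^2$. For a clique $Y$ with at least $200m^3$ vertices, let $Q(Y)$ be the set of vertices adjacent to more than half of $Y$. It contains $Y$. The sets of this form are called \emph{quasi-cliques}.

\begin{proposition}\label{prop:quasi}
The following hold in a graph with $\tmin\ge-m$.
\begin{enumerate}[label=(\roman*)]
\item A vertex in a quasi-clique $Q$ has fewer than $K$ non-neighbours in $Q$. A vertex outside $Q$ has fewer than $K$ neighbours in $Q$.
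\item Two distinct quasi-cliques share fewer than $2K$ vertices.
\item Each vertex lies in fewer than $2m$ quasi-cliques.
\item All but $O(1)$ neighbours of a vertex $y$ lie in a quasi-clique containing $y$.
\end{enumerate}
Consequently, for all vertices $y,z$, equal or not,
\begin{equation}\label{eq:common}
(A^2)_{yz}=\sum_{Q\ni y,z}|Q|+O(1).
\end{equation}
\end{proposition}
\begin{proof}
Choose vectors $u_y$ with Gram matrix $A+mI$, and let $u_X$ be their mean over a vertex set $X$. If $X$ induces a graph of average degree $D$, then $\|u_X\|^2=(m+D)/|X|\le1+m/|X|$. For $y\notin X$, the number $\langle u_y,u_X\rangle$ is the proportion of $X$ adjacent to $y$.

Let $Q=Q(Y)$ and $\eta=1/(100m)$. Suppose that $y\notin Y$ has a set $X$ of $2m^2$ neighbours and a set $X'$ of $2m^2$ non-neighbours in $Y$. Then $\|u_X-u_{X'}\|^2=(m-1)/m^2<1/m$ and $\langle u_y,u_X-u_{X'}\rangle=1$, contradicting the Cauchy--Schwarz inequality. It follows that $\langle u_y,u_Y\rangle\ge1-\eta$ for $y\in Q$, and $\langle u_y,u_Y\rangle\le\eta$ for $y\notin Q$.

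If $X\subseteq Q$ has size $K$, we get $\|u_X-u_Y\|^2\le m/K+3\eta<1/(4m)$. So $\langle u_y,u_X\rangle$ and $\langle u_y,u_Y\rangle$ differ by less than $1/2$ for every $y$, which proves (i). For (ii), apply (i) to a vertex lying in just one of the two quasi-cliques.

Suppose that $y$ lies in distinct quasi-cliques $Q(Y_1),\dots,Q(Y_{2m})$. By (ii) we have $\langle u_{Y_i},u_{Y_j}\rangle\le\eta+4K/|Y_i|\le17\eta$ for $i\ne j$. The Cauchy--Schwarz inequality for $u_y$ and $\sum_iu_{Y_i}$ gives $2(1-\eta)^2\le1+\eta+34m\eta$, which is false. This proves (iii).

Let $X$ be the set of neighbours of $y$ that lie in no quasi-clique with $y$, and assume $X\neq\emptyset$. From $\langle u_y,u_X\rangle=1$ we see that $X$ has average degree at least $|X|/m-m$. If $|X|$ is large, interlacing and Theorem \ref{th:clique} with $\gamma=1/12$ give a clique $Y\subseteq X$ of size $200m^3$. Then $Q(Y)$ contains both $y$ and $Y$, a contradiction. This proves (iv), and \eqref{eq:common} follows directly from (i)--(iv).
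\end{proof}

\begin{remark}\label{rem:ramsey}
The last paragraph also shows that a neighbourhood contains no coclique of size $m^2+1$. So Ramsey's theorem can be used in place of Theorem \ref{th:clique}. All results below then hold with $m^c$ replaced by some function of $m$.
\end{remark}

\section{Neumaier graphs with bounded second largest eigenvalue}\label{sec:second}

This section is devoted to our main result.

\begin{theorem}\label{th:second}
There is an absolute constant $c$ such that, for every integer $m\ge2$, a strictly Neumaier graph with $\theta_1\le m-1$ has at most $m^c$ vertices.
\end{theorem}

Neumaier graphs are connected, so applying Theorem \ref{th:sims} to the complement gives the following.

\begin{corollary}\label{cor:second}
For every $m$, all but finitely many Neumaier graphs with $\theta_1\le m$ are complete multipartite graphs, complements of Latin square graphs or complements of Steiner graphs.
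\end{corollary}

Suppose that $\G$ is strictly Neumaier, that $\theta_1\le m-1$ and that $v$ is large. We work in the complement $\Delta$ of $\G$. \emph{Until the end of the proof, $A$, $k$, adjacency and quasi-cliques refer to $\Delta$.} Fix a regular clique $C$ of $\G$. It is a coclique of $\Delta$ in which every other vertex has $d$ neighbours. By Theorem \ref{th:crit}, the smallest eigenvalue $-1-\theta_1$ of $\Delta$ lies in $[-m,-d)$. In particular $2\le d<m$. We will reach a contradiction by showing that $A+dI$ is positive semidefinite.

\subsection{The lines}

Put $L=k/d+1$. The bound on $\mu$ in the next lemma is, apart from its dependence on $m$, a case of a theorem of Yang and Koolen \cite{YK}.

\begin{lemma}\label{lem:lines}
We have $\mu=O(1)$, $L=O(s)$, $s=O(L)$ and $v=O(s^2)$, so $s$ is large. There is a family of quasi-cliques, called \emph{lines}, with the following properties.
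\begin{enumerate}[label=(\roman*)]
\item Each line is a clique of size $L+O(\sqrt s)$ and contains exactly one vertex of $C$.
\item Each vertex is on exactly $d$ lines, and these contain all but $O(1)$ of its neighbours.
\end{enumerate}
\end{lemma}
\begin{proof}
If every two non-adjacent vertices were in a common quasi-clique, then $\G$ would have valency below $2mK$. As $\G$ has diameter at most $3$, this would give $v=O(1)$. So \eqref{eq:common} shows that $\mu=O(1)$, and the other estimates follow from \eqref{eq:copar}.

Counting paths of length two from a vertex $y$ and using \eqref{eq:copar}, we find
\begin{equation}\label{eq:cube}
(A^3)_{yy}=k(k-1)-\mu(v-k-1)=k\Big(\frac kd-d+\frac{\mu(d-1)}d\Big).
\end{equation}
Now apply \eqref{eq:common} with $z=y$, and also sum it over the neighbours $z$ of $y$. This gives
\begin{equation}\label{eq:moments}
\sum_{Q\ni y}|Q|=dL+O(1),\qquad \sum_{Q\ni y}|Q|^2=dL^2+O(s).
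\end{equation}
Equations \eqref{eq:common} and \eqref{eq:moments} and Proposition \ref{prop:quasi}(iv) stay valid when we discard quasi-cliques of size $O(1)$.

A quasi-clique that is not a clique has size at most $\mu+O(1)$, and we discard it. For $y\notin C$ we have $\sum_{x\in C}(A^2)_{yx}=d(k-d)$, and the non-neighbours of $y$ contribute $\mu(s-d)=k(d-1)+O(1)$ to this sum. By \eqref{eq:common}, the quasi-cliques through $y$ that meet $C$ therefore have total size $k+O(1)$. So those missing $C$ have size $O(1)$, and we discard them too. Each remaining quasi-clique contains exactly one vertex of $C$.

All but $O(1)$ neighbours of a vertex $x\in C$ share exactly one quasi-clique with $x$. Hence all but $O(s)$ vertices lie in exactly $d$ quasi-cliques. At such a vertex \eqref{eq:moments} gives $\sum_{Q\ni y}(|Q|-L)^2=O(s)$. Call a quasi-clique \emph{exceptional} if it contains no such vertex. The non-exceptional ones have size $L+O(\sqrt s)$. The exceptional ones have total size $O(s)$, so only $O(\sqrt s)$ of them have size at least $\sqrt s$.

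Let $R$ be exceptional. If each vertex of $R$ is in another exceptional quasi-clique of size at least $\sqrt s$, then $|R|=O(\sqrt s)$ by Proposition \ref{prop:quasi}(ii). Otherwise take $y\in R$ for which this fails, and let $j$ be the number of non-exceptional quasi-cliques through $y$. By \eqref{eq:moments},
\[
|R|=(d-j)L+O(\sqrt s),\qquad |R|^2=(d-j)L^2+O(s^{3/2}),
\]
so $d-j\in\{0,1\}$. Thus every quasi-clique is either \emph{long}, of size $L+O(\sqrt s)$, or \emph{short}, of size $O(\sqrt s)$. By \eqref{eq:moments} each vertex $y$ is in exactly $d$ long ones.

Let $\ell$ be the total size of the short quasi-cliques through $y$. The long ones have total size $dL-\ell+O(1)$, and each satisfies $|Q|^2=2L|Q|-L^2+O(s)$. So $\sum_{Q\ni y}|Q|^2=dL^2-2L\ell+O(s)$, and hence $\ell=O(1)$. We can take the long quasi-cliques as lines.
\end{proof}

There are $n=ds$ lines. Let $N$ be the $v\times n$ incidence matrix of vertices and lines, and let $\nu_y$ be the indicator vector of the lines through $y$. Write $|Q|=L+\delta_Q$ and $\omega=\mu/d^2$, and define
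\[
B=N^\top N=W+\diag(|Q|),\qquad V=W-\omega J,\qquad S=A+dI-NN^\top,\qquad T=N^\top SN.
\]
So $W_{QR}=|Q\cap R|=O(1)$ for $Q\ne R$, and $W_{QQ}=0$. Our aim is to prove that $S=0$. From \eqref{eq:copar} we get $dv=nL$ and
\begin{equation}\label{eq:sums}
\sum_Q\delta_Q=0,\qquad n\omega=(d-1)L+O(1),\qquad \one^\top S\one=nL^2-\sum_Q|Q|^2=-\|\delta\|^2.
\end{equation}
Row $Q$ of $W$ has sum $(d-1)|Q|$, so the row sums of $V$ are $O(\sqrt s)$. Let $g_Q$ be column $Q$ of $V$, and put $g_y=V\nu_y=\sum_{Q\ni y}g_Q$.

If $y$ and $z$ are adjacent and lie on $j_{yz}$ common lines, then $S_{yz}=1-j_{yz}$. All other entries of $S$ are zero. The rows of $S$ thus have absolute sum $O(1)$, and those of $T$ have absolute sum $O(s)$.

We measure multiple intersections of lines by
\[
\pi_Q=\sum_RW_{QR}(W_{QR}-1)=-T_{QQ},\qquad \Pi=\sum_Q\pi_Q.
\]
For a set $\cX$ of lines through a common vertex, put
\[
p(\cX)=\sum(W_{QR}-1)\ge0,\qquad \tau(\cX)=\sum T_{QR},
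\]
where both sums run over the ordered pairs of distinct lines $Q,R\in\cX$. If $\cX$ consists of all lines through $y$, we write $p_y$ and $\tau_y$. Then
\begin{equation}\label{eq:py}
p_y=\sum_{z\ne y}j_{yz}(j_{yz}-1),\qquad \sum_yp_y=\Pi.
\end{equation}
In particular, the negative entries in row $y$ of $S$ have absolute sum at most $p_y$.

\subsection{Two local identities}

The first identity comes from the constancy of $\mu$.

\begin{lemma}\label{lem:gram}
For every line $Q$ we have $\|(V+LI)g_Q\|=O(s^{5/4})$. If $\cX$ is a set of $i$ lines through a common vertex, then
\begin{equation}\label{eq:gram}
\Big\|\sum_{Q\in\cX}g_Q\Big\|^2=i(d-i)(1-\omega)L+\sum_{Q\in\cX}\pi_Q-Lp(\cX)-2\tau(\cX)+O(s^{3/4}).
\end{equation}
\end{lemma}
\begin{proof}
The matrix
\begin{equation}\label{eq:H}
H=NVN^\top+NN^\top S+SNN^\top+S^2
\end{equation}
has entries $O(1)$. Distinct non-adjacent vertices $y,z$ are on no common line, so for them $H_{yz}=((A+dI)^2)_{yz}-\mu=0$. For distinct lines $Q,R$, Proposition \ref{prop:quasi} shows that only $O(s)$ pairs in $Q\times R$ are equal or adjacent. So the off-diagonal entries of
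\[
N^\top HN=BVB+BT+TB+N^\top S^2N
\]
are $O(s)$. The last term has entries $O(s)$, and both $BT$ and $TB$ equal $LT+O(s^{3/2})$ entrywise.

Write $B=V+LI+E$ with $E=\omega J+\diag(\delta_Q)$. The entries of $EV$ and $VE$ are $O(\sqrt s)$, and the rows of $V+LI$ and $E$ have absolute sum $O(s)$. Hence $BVB$ differs from $Y=V(V+LI)^2$ by $O(s^{3/2})$ in each entry. We conclude that
\begin{equation}\label{eq:Y}
Y_{QR}=-2LT_{QR}+O(s^{3/2})\qquad(Q\ne R).
\end{equation}
Trivially $Y_{QQ}=O(s^2)$. So column $Q$ of $Y$, which is $(V+LI)^2g_Q$, has norm $O(s^2)$. As $\|g_Q\|=O(\sqrt s)$, this gives
\[
\|(V+LI)g_Q\|^2=\langle g_Q,(V+LI)^2g_Q\rangle=O(s^{5/2}),
\]
which is the first claim.

Next, $Y_{QR}=\langle g_Q,(V+LI)g_R\rangle+L\langle g_Q,g_R\rangle+L^2V_{QR}$, and the first term is $O(s^{7/4})$. By \eqref{eq:Y},
\[
\langle g_Q,g_R\rangle=-L(W_{QR}-\omega)-2T_{QR}+O(s^{3/4})\qquad(Q\ne R).
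\]
Directly from the definitions and \eqref{eq:sums},
\[
\|g_Q\|^2=\pi_Q+(1-2\omega)(d-1)|Q|+n\omega^2=\pi_Q+(d-1)(1-\omega)L+O(\sqrt s).
\]
Summing these two estimates over $\cX$ gives \eqref{eq:gram}.
\end{proof}

The second identity expresses that all vertices are in the same number of triangles.

\begin{lemma}\label{lem:triangle}
For every vertex $y$,
\begin{equation}\label{eq:key}
\sum_{Q\ni y}(4L\delta_Q+2\delta_Q^2)+\|g_y\|^2=\sum_{Q\ni y}\pi_Q+Lp_y+O(s^{3/4}).
\end{equation}
\end{lemma}
\begin{proof}
Put $X=NN^\top$, so that $A+dI=X+S$. By \eqref{eq:cube},
\[
((X+S)^3)_{yy}=(A^3)_{yy}+3dk+d^3=dL^2+(d-1)(2d+\mu)L+O(1).
\]
We expand the left-hand side. The terms with two or three factors $S$ are $O(1)$. Since $W\nu_y=g_y+d\omega\one$, we have $\|W\nu_y\|^2=\|g_y\|^2+\mu(d-1)L+O(\sqrt s)$. Also $\sum_{Q\ni y}(W\nu_y)_Q=d(d-1)+p_y$. Therefore
\begin{align*}
(X^3)_{yy}=\|B\nu_y\|^2&=\sum_{Q\ni y}|Q|^2+2\sum_{Q\ni y}|Q|(W\nu_y)_Q+\|W\nu_y\|^2\\
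&=dL^2+\sum_{Q\ni y}(2L\delta_Q+\delta_Q^2)+(d-1)(2d+\mu)L+2Lp_y+\|g_y\|^2+O(\sqrt s).
\end{align*}
From $(X^2)_{yz}=\nu_y^\top B\nu_z=j_{yz}L+O(\sqrt s)$ and \eqref{eq:py} we get $(X^2S+SX^2)_{yy}=-2Lp_y+O(\sqrt s)$. Finally $(XSX)_{yy}=\nu_y^\top T\nu_y=\tau_y-\sum_{Q\ni y}\pi_Q$. Altogether,
\[
\sum_{Q\ni y}(2L\delta_Q+\delta_Q^2)+\|g_y\|^2+\tau_y-\sum_{Q\ni y}\pi_Q=O(\sqrt s).
\]
Multiply by $2$ and eliminate $2\tau_y$ using \eqref{eq:gram} with $i=d$.
\end{proof}

\subsection{Proof of Theorem \ref{th:second}}

A sum over $C$ gives every line weight one, whereas a sum over all vertices weights a line by its size. Comparing these two sums of \eqref{eq:key} shows that multiple intersections are rare.

\begin{lemma}\label{lem:rare}
We have $\Pi=O(s^{7/4})$.
\end{lemma}
\begin{proof}
Summing \eqref{eq:key} over $C$ and using $\sum_Q\delta_Q=0$ gives
\[
\Pi\le2\|\delta\|^2+\sum_{x\in C}\|g_x\|^2+O(s^{7/4}).
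\]
Now sum \eqref{eq:key} over all vertices. The left-hand side is at least
\[
\sum_Q(L+\delta_Q)(4L\delta_Q+2\delta_Q^2)=6L\|\delta\|^2+O(s^{5/2}),
\]
and the right-hand side is $2L\Pi+O(s^{11/4})$ by \eqref{eq:py}. So $3\|\delta\|^2\le\Pi+O(s^{7/4})$, and hence
\[
\Pi\le3\sum_{x\in C}\|g_x\|^2+O(s^{7/4}).
\]

Let $P$ consist of the rows of $N$ indexed by $C$. Then $PP^\top=dI$ and $\sum_{x\in C}\|g_x\|^2=\|VP^\top\|_F^2$. The submatrix of $H$ on $C\times C$ is diagonal, and the rows of $NP^\top$ sum to $d$. So by \eqref{eq:H} the entries of $PVP^\top$ have absolute sum $O(s)$. Each of them is $O(1)$, whence $\|PVP^\top\|_F=O(\sqrt s)$.

Split the spectral decomposition of $V$ as $V=V_0-V_1$, where $-V_1$ is the part with eigenvalues in $(-3L/2,-L/2)$. Then $V_1$ is positive semidefinite, and $\rank V_1=O(1)$ because $\|V\|_F=O(s)$. By Lemma \ref{lem:gram},
\[
\|V_0\|_F\le\frac2L\,\|(V+LI)V\|_F=O(s^{3/4}).
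\]
It follows that $PV_1P^\top=PV_0P^\top-PVP^\top$ has Frobenius norm $O(s^{3/4})$. Its rank is $O(1)$, so its trace is $O(s^{3/4})$ as well. Thus
\[
\|V_1P^\top\|_F^2\le\tfrac32L\tr(PV_1P^\top)=O(s^{7/4}).
\]
Since $\|V_0P^\top\|_F^2=O(s^{3/2})$, we obtain $\|VP^\top\|_F^2=O(s^{7/4})$, as required.
\end{proof}

We now pass from this global bound to a bound for each line.

\begin{lemma}\label{lem:everyline}
For every line $Q$, both $\pi_Q$ and $\sum_{y\in Q}p_y$ are $O(s^{7/8})$.
\end{lemma}
\begin{proof}
The negative entries of $S$ have absolute sum at most $\Pi$, and $\one^\top S\one\le0$ by \eqref{eq:sums}. So $\sum_{y,z}|S_{yz}|\le2\Pi=O(s^{7/4})$. Call a line $R$ \emph{clean} if $\sum_{y\in R}\sum_z|S_{yz}|\le s^{7/8}$. All but $O(s^{7/8})$ lines are clean. If $R$ is clean, every entry in row $R$ of $T$, including $-\pi_R$, has absolute value at most $s^{7/8}$.

Let $Q$ be any line. For $y\in Q$, let $\cX_y$ be the set of the $d-1$ other lines through $y$, and put $h_y=\sum_{R\in\cX_y}g_R$. For all but $O(s^{7/8})$ vertices $y\in Q$ the lines in $\cX_y$ are clean, and then \eqref{eq:gram} gives
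\[
\|h_y\|^2+Lp(\cX_y)=(d-1)(1-\omega)L+O(s^{7/8}).
\]
For the other $y$ the left-hand side is $O(s)$. So the displayed estimate also holds for the mean over $Q$.

On the other hand, $\sum_{y\in Q}h_y=\sum_RW_{QR}g_R=Vg_Q+\omega V\one$. By Lemma \ref{lem:gram}, the mean of the vectors $h_y$ is within distance $O(s^{1/4})$ of $-g_Q$. By convexity, the mean of $\|h_y\|^2$ is therefore at least
\[
\|g_Q\|^2-O(s^{3/4})=(d-1)(1-\omega)L+\pi_Q-O(s^{3/4}).
\]
It follows that $\pi_Q$ and $\sum_{y\in Q}p(\cX_y)$ are $O(s^{7/8})$. Finally, $\sum_{y\in Q}p_y=2\pi_Q+\sum_{y\in Q}p(\cX_y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:second}]
For all lines $Q,R$ we have $-T_{QR}\le\sum_{y\in Q}p_y=O(s^{7/8})$. So for every vertex $y$, equation \eqref{eq:gram} with $i=d$ gives
\[
0\le\|g_y\|^2\le-Lp_y+O(s^{7/8}).
\]
As $p_y$ is a non-negative integer and $s$ is large, $p_y=0$. Thus $S$ has no negative entries, and then $S=0$ by \eqref{eq:sums}. So $A+dI=NN^\top$ is positive semidefinite, which is the required contradiction.
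\end{proof}

\begin{remark}
Both defining properties of a Neumaier graph are needed, already for $\theta_1\le1$. The complement of an $a\times b$ grid with $a>b\ge3$ is edge-regular but not strongly regular. The complement of the line graph of a cubic graph on at least $12$ vertices with a perfect matching is regular and has a regular clique, but it is not strongly regular.
\end{remark}

\section{Neumaier graphs with bounded smallest eigenvalue}\label{sec:smallest}

We now turn to the other end of the spectrum.

\begin{theorem}\label{th:smallest}
There is an absolute constant $c$ such that the following holds for every integer $m\ge2$. If $\G$ is a strictly Neumaier graph with parameters $(v,k,\lambda;e,s)$, with $\tmin\ge-m$ and $v>m^c$, then some vertex of $\G$ lies in no regular clique. If moreover $v\ne s^2$, then $\G$ has at most $m^c$ regular cliques.
\end{theorem}

\begin{theorem}\label{th:three}
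There are only finitely many strictly Neumaier graphs with $\tmin\ge-3$.
\end{theorem}

Together with Theorem \ref{th:sims} these give the following classification.

\begin{corollary}\label{cor:smallest}
Fix $m$. Consider the Neumaier graphs with $\tmin\ge-m$ in which every vertex lies in a regular clique, together with all Neumaier graphs with $\tmin\ge-3$. All but finitely many of them are complete multipartite graphs, Latin square graphs or Steiner graphs.
\end{corollary}

Throughout this section, $\G$ is a strictly Neumaier graph with $\tmin\ge-m$ and $v$ large. All notation refers to $\G$ itself again, and we call all its quasi-cliques \emph{lines}. Unlike in Section \ref{sec:second}, they need not be cliques.

\subsection{The lines}

\begin{lemma}\label{lem:lines2}
The number $s$ is large, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item Each line has size $s+O(1)$, and each edge is on exactly one line.
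\item Each regular clique is a line, and meets any other line in at most one vertex.
\item All vertices are on the same number $r$ of lines, where $r\ge\max\{2,e\}$.
\item We have $\lambda=s-2+(r-1)(e-1)$ and $v=(r-1)s^2/e+O(s)$. If $e\ge2$, then $t=r$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem \ref{th:crit} we have $t<m$. So $v\le ms^2$ by \eqref{eq:par}, and $s$ is large. Let $C$ be a regular clique. If $e>s/2$, then $Q(C)$ is the whole vertex set, so $d\le\bar k<K$. This contradicts \eqref{eq:copar}, since $\mu\ge1$. Hence $Q(C)=C$ and $e<K$. By \eqref{eq:par}, $\lambda=s+O(1)$.

A line has more than $K+4mK$ vertices, so by Proposition \ref{prop:quasi} it contains an edge that is on no other line. Equation \eqref{eq:common} shows first that its size is $s+O(1)$, and then that every edge is on exactly one line. This proves (i) and (ii).

A vertex on $r$ lines has valency $rs+O(1)$. So $r$ is constant and $t=r+O(1/s)$. Vertices of $C$ have neighbours outside $C$, so $r\ge2$, and $r\ge e$ follows from (i) and (ii). The integers $(t-1)(e-1)=\lambda-s+2$ and $(r-1)(e-1)$ differ by $O(1/s)$, so they are equal. Now (iv) follows from \eqref{eq:par}.
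\end{proof}

Define $N$ and $W$ as in Section \ref{sec:second} for these $O(s)$ lines, and now write $|Q|=s+\delta_Q$. For $y\in Q$ let $a_Q(y)$ be the number of non-neighbours of $y$ in $Q$, and put $a(y)=\sum_{Q\ni y}a_Q(y)<rK$. Then
\begin{equation}\label{eq:degree}
k-r(s-1)=\sum_{Q\ni y}\big(\delta_Q-a_Q(y)\big).
\end{equation}
If all lines are cliques, then $A+rI=NN^\top$. So Theorem \ref{th:crit} shows that
\begin{equation}\label{eq:end}
\text{if $t=r$, then some line is not a clique.}
\end{equation}

For a regular clique $C$, let $F_C$ be the set of the $(r-1)s$ lines meeting $C$ in exactly one vertex. A vertex $y\notin C$ is on $e+b_C(y)$ of these lines, where $b_C(y)$ counts the lines through $y$ that meet $C$ in a non-neighbour of $y$. Note that
\begin{equation}\label{eq:b}
\sum_{y\notin C}b_C(y)=\sum_{x\in C}a(x)=O(s).
\end{equation}

The next lemma adapts the count behind Neumaier's clique bound \cite{N81}.

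\begin{lemma}\label{lem:variance}
If every line contains at most $\sqrt s$ pairs of non-adjacent vertices, then $e=1$.
\end{lemma}
\begin{proof}
Let $Q$ be a line, and for $y\notin Q$ let $f(y)$ be the number of neighbours of $y$ in $Q$. Then $\sum f(y)=(r-1)s^2+O(s)$. All but $O(s^{3/2})$ pairs of vertices of $Q$ have exactly $\lambda-|Q|+2$ common neighbours outside $Q$. Among the other pairs, the adjacent ones have $O(1)$ such neighbours and the non-adjacent ones have $O(s)$. So $\sum f(y)(f(y)-1)=(\lambda-|Q|+2)s^2+O(s^{3/2})$. By Lemma \ref{lem:lines2}(iv),
\[
0\le\sum_{y\notin Q}(f(y)-e)^2=-\delta_Qs^2+O(s^{3/2}),
\]
and hence $\delta_Q\le0$. If $e\ge2$, then $t=r$ and the left-hand side of \eqref{eq:degree} is zero. All $a_Q(y)$ then vanish, contrary to \eqref{eq:end}.
\end{proof}

\begin{lemma}\label{lem:er}
We have $e\le r-1$.
\end{lemma}
\begin{proof}
Suppose that $e=r$, so that $t=r$, and let $C$ be a regular clique. Then $b_C=0$, and every line other than $C$ is in $F_C$. By \eqref{eq:b}, $a$ vanishes on $C$. Summing \eqref{eq:degree} over $C$ gives $\sum_Q\delta_Q=0$. Summing it over all vertices then gives
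\[
\sum_ya(y)=\sum_Q\delta_Q|Q|=\sum_Q\delta_Q^2=O(s).
\]
Two vertices on two common lines are non-adjacent. So only $O(s)$ pairs of lines meet more than once.

Fix a line $Q$. For each pair of other lines $R,R'$, only $O(1)$ edges $yz$ of $Q$ have $y\in R$ and $z\in R'$. So $Q$ has an edge $yz$ for which each other line through $y$ meets each other line through $z$ at most once. Then $\lambda\le|Q|-2+(r-1)^2$, that is, $\delta_Q\ge0$. Hence all $\delta_Q$ vanish, and so do all $a(y)$. This contradicts \eqref{eq:end}.
\end{proof}

\subsection{The number of regular cliques}

The following lemma is an approximate form of the absolute bound for two-distance sets \cite{DGS}.

\begin{lemma}\label{lem:absolute}
Let $\cC$ be a set of regular cliques. If $e\le r-2$, or if the members of $\cC$ pairwise meet, then $|\cC|=O(1)$.
\end{lemma}
\begin{proof}
Let $U$ be the span of the eigenvectors of $N^\top N=W+\diag(|Q|)$ with eigenvalue below $s/2$. Then $W$ has at least $\dim U$ eigenvalues below $-s/3$. As $\|W\|_F=O(s)$, we get $\dim U=O(1)$.

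Let $f_C$ be the indicator vector of $F_C$. The vector $N(f_C-\frac er\one)$ equals $r-1-e$ on $C$ and $b_C$ elsewhere, so its squared norm is $O(s)$. Thus $f_C$ is within distance $O(1)$ of $U+\langle\one\rangle$, a space of dimension $\rho=O(1)$. Project the vectors $f_C/\sqrt s$ onto this space, and let $G$ be the Gram matrix of the projections. Then $\rank G\le\rho$ and
\[
G_{CC'}=|F_C\cap F_{C'}|/s+O(1/s).
\]
In particular $G_{CC}=r-1+O(1/s)$.

Let $C\ne C'$. The number of edges between $C\setminus C'$ and $C'\setminus C$ is $es$ if the cliques are disjoint, and $(e-1)(s-1)$ if they meet. These edges lie on distinct lines of $F_C\cap F_{C'}$. Apart from at most $r$ lines through $C\cap C'$, each further line of $F_C\cap F_{C'}$ joins non-adjacent vertices of $C$ and $C'$. For fixed $C$, the number of lines of this last kind, summed over all $C'$, is at most $r\sum_{x\in C}a(x)=O(s)$.

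Put $\varepsilon=1/(10\rho)$. For each $C$, all but $O(1)$ cliques $C'$ therefore have $G_{CC'}$ within $\varepsilon$ of $e$ if they miss $C$, and within $\varepsilon$ of $e-1$ if they meet $C$. We can greedily choose $j$ members of $\cC$, with $|\cC|=O(j)$, such that this holds for all their pairs.

Let $\varphi(x)=(x-e)(x-e+1)$ if $e\le r-2$, and $\varphi(x)=(x-e+1)^2$ if $e=r-1$. Apply $\varphi$ entrywise to the chosen $j\times j$ submatrix of $G$. The result $\Phi$ has rank at most $3\rho^2$, diagonal entries in $[\frac12,r^2]$, and off-diagonal entries of absolute value at most $2\varepsilon$. So
\[
j^2/4\le(\tr\Phi)^2\le\rank\Phi\cdot\|\Phi\|_F^2\le3\rho^2(jr^4+4\varepsilon^2j^2)=3\rho^2r^4j+\tfrac3{25}j^2,
\]
and $j=O(1)$.
\end{proof}

\begin{lemma}\label{lem:classes}
Suppose that $e=r-1$. Then being equal or disjoint is an equivalence relation on the regular cliques, with $O(1)$ classes. If the class of $C$ has at least $rK$ members, then $a$ vanishes on $C$.
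\end{lemma}
\begin{proof}
If $C$ and $C'$ are disjoint, the $(r-1)s$ edges between them lie on distinct lines, so $F_C=F_{C'}$. If they are distinct and meet, then $C'\in F_C\setminus F_{C'}$. So the relation is an equivalence relation, and Lemma \ref{lem:absolute} bounds the number of classes.

Suppose that $a$ does not vanish on $C$. By \eqref{eq:b} some vertex $y$ has $b_C(y)>0$, so all $r$ lines through $y$ are in $F_C$. For each $C'$ in the class of $C$ they are also in $F_{C'}$. Hence $y\notin C'$, and one of these lines meets $C'$ in a non-neighbour of $y$. So the class has at most $a(y)<rK$ members.
\end{proof}

\begin{lemma}\label{lem:r3}
We have $r\ge3$.
\end{lemma}
\begin{proof}
Suppose that $r=2$. Then $e=1$ and $\lambda=s-2$. Fix a regular clique $C$. Call the lines in $F_C$ \emph{special}, and all other lines, including $C$, \emph{plain}. Every vertex is on a special line, so the plain lines are pairwise disjoint. By \eqref{eq:b}, the set $Z$ of vertices on two special lines has size $O(s)$. So there are $s+O(1)$ plain lines.

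Call two vertices $y,z$ of a line $Q$ a \emph{generic pair} if they are adjacent and have no common non-neighbour in $Q$. Each $y\in Q$ forms a generic pair with all but $O(1)$ vertices of $Q$. If a generic pair has $w(y,z)$ common neighbours outside $Q$, then
\begin{equation}\label{eq:generic}
\delta_Q+w(y,z)=a_Q(y)+a_Q(z).
\end{equation}
Here $w(y,z)=0$ if the second lines through $y$ and $z$ are disjoint.

Call a special line \emph{ordinary} if it has at least $s/2$ vertices outside $Z$. All but $O(1)$ special lines are ordinary. Let $Q$ be ordinary. Each vertex of $Q\setminus Z$ is in a triple of vertices of $Q\setminus Z$ whose three pairs are generic, and $w=0$ for these pairs. So $a_Q=\delta_Q/2$ on $Q\setminus Z$. Comparing \eqref{eq:degree} at the vertex of $Q\cap C$ and at any $y\in Q\setminus Z$, we find that $a_R(y)=\delta_R$ for the plain line $R$ through $y$.

Let $R$ be a plain line. All but $O(1)$ of its vertices are on ordinary lines, and only $O(s)$ pairs of special lines meet. So some generic pair of $R$ lies on two disjoint ordinary lines. By \eqref{eq:generic}, $\delta_R=2\delta_R$, so $\delta_R=0$. The vertices of $R$ on ordinary lines thus have no non-neighbours in $R$. In particular, their special lines are distinct.

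Suppose that $y\in R$ has $a_R(y)>0$. Its special line $Q$ is not ordinary, and \eqref{eq:generic} gives $w(y,z)>0$ for all but $O(1)$ vertices $z\in R$. So $Q$ meets at least $s-O(1)$ other special lines, and $|Q\setminus Z|=O(1)$. Over all plain lines $R$ there are therefore only $O(1)$ such vertices $y$.

It follows that all but $O(1)$ plain lines are cliques of size $s$, and hence regular cliques in the class of $C$. By Lemma \ref{lem:classes}, $a$ vanishes on $C$, so $Z=\emptyset$ by \eqref{eq:b}. Now every special line $Q$ is ordinary, and evaluating $a_Q=\delta_Q/2$ on $Q\cap C$ gives $\delta_Q=0$. So all lines are cliques of size $s$ and $t=2$, contrary to \eqref{eq:end}.
\end{proof}

\subsection{Proofs of Theorems \ref{th:smallest} and \ref{th:three}}

\begin{proof}[Proof of Theorem \ref{th:smallest}]
If $e\le r-2$, there are only $O(1)$ regular cliques by Lemma \ref{lem:absolute}. They cover $O(s)$ vertices, which is fewer than $v$.

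Otherwise $e=r-1\ge2$, by Lemmas \ref{lem:er} and \ref{lem:r3}. Then $t=r$, and $v=s^2$ by \eqref{eq:par}. Suppose that every vertex is in a regular clique. By Lemma \ref{lem:classes}, the vertices $y$ with $a(y)>0$ are covered by $O(1)$ regular cliques. A line that is not a clique meets each of these at most once. So every line contains only $O(1)$ pairs of non-adjacent vertices. Lemma \ref{lem:variance} now gives $e=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
Let $\G$ be as above with $m=3$. We use the vectors from the proof of Proposition \ref{prop:quasi}. Up to errors $O(1/s)$, the mean vectors $u_Q$ of the lines are orthonormal and $\langle u_y,u_Q\rangle=N_{yQ}$. So
\[
\Big\|u_y-\sum_{Q\ni y}u_Q\Big\|^2=3-r+O(1/s).
\]
By Lemma \ref{lem:r3} we have $r=3$. Then $\langle u_y,u_z\rangle$ is the number of lines through $y$ and $z$, up to an error $O(s^{-1/2})$. So all lines are cliques, and $e=1$ by Lemma \ref{lem:variance}. Two lines meet at most once, and each edge of a line $Q$ has exactly $w_Q=s-|Q|$ common neighbours outside $Q$. By \eqref{eq:degree}, the sum of $w_Q$ over the three lines through a vertex is constant.

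Let $C$ be a regular clique, let $y\notin C$, and let $x$ be the neighbour of $y$ in $C$. Let $C,Q,Q'$ be the lines through $x$, and let $Q,R,R'$ be the lines through $y$. Since $e=1$, each vertex of $Q\setminus\{x\}$ has exactly $w_Q$ neighbours in $Q'\setminus\{x\}$. These lie on its two other lines, so $w_Q\le2$. The same holds with $Q$ and $Q'$ exchanged, and counting the edges between the two lines gives $w_Q=w_{Q'}$. Comparing the sums at $x$ and $y$, we get $w_R+w_{R'}=w_Q$.

If $w_Q=2$, then $R$ and $R'$ meet $Q'\setminus\{x\}$ in distinct vertices $z$ and $z'$. Both $x$ and $z'$ are common neighbours of $y$ and $z$ outside $R$, so $w_R\ge2$. Likewise $w_{R'}\ge2$, which is impossible. So $w_Q\le1$, and one of $R,R'$ is a clique of size $s$. Thus every vertex is in a regular clique, contradicting Theorem \ref{th:smallest}.
\end{proof}

\begin{remark}
The strictly Neumaier graphs of \cite{ACDKZ} have a spread of regular cliques. By Theorems \ref{th:second} and \ref{th:smallest}, in this family and in every other family with such a spread, both $\theta_1$ and $-\tmin$ grow at least like a fixed positive power of $v$. We have not settled whether, for $m\ge4$, there are only finitely many strictly Neumaier graphs with $\tmin\ge-m$ when no covering condition is imposed. In a large exception, every vertex would be on $r\ge\max\{3,e+1\}$ lines, and some vertex would be in no regular clique.
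\end{remark}

\begin{thebibliography}{99}\small
\bibitem{ACDKV} A.~Abiad, W.~Castryck, M.~De Boeck, A.~P. Khramova and T.~van Veluw. A unified framework for existing and new constructions of Neumaier graphs. arXiv:2610.01273.
\bibitem{ACDKZ} A.~Abiad, W.~Castryck, M.~De Boeck, J.~H. Koolen and S.~Zeijlemaker. An infinite class of Neumaier graphs and non-existence results. \emph{J. Combin. Theory Ser. A} 193, 2023. arXiv:2109.14281.
\bibitem{ADZ} A.~Abiad, M.~De Boeck and S.~Zeijlemaker. On the existence of small strictly Neumaier graphs. arXiv:2308.15406.
\bibitem{ADDK} A.~Abiad, B.~De Bruyn, J.~D'haeseleer and J.~H. Koolen. Neumaier graphs with few eigenvalues. \emph{Des. Codes Cryptogr.} 90, 2022. arXiv:2007.07520.
\bibitem{vDGK} E.~R. van Dam, H.-J. Ge and J.~H. Koolen. Co-edge-regular graphs with four eigenvalues and unbounded coherent rank. arXiv:2606.19981.
\bibitem{DGS} P.~Delsarte, J.~M. Goethals and J.~J. Seidel. Spherical codes and designs. \emph{Geom. Dedicata} 6:363--388, 1977.
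\bibitem{EGKM} R.~J. Evans, S.~Goryainov, E.~V. Konstantinova and A.~D. Mednykh. A general construction of strictly Neumaier graphs and a related switching. arXiv:2109.13884.
\bibitem{EGP} R.~J. Evans, S.~Goryainov and D.~Panasenko. The smallest strictly Neumaier graph and its generalisations. \emph{Electron. J. Combin.} 26, 2019. arXiv:1809.03417.
\bibitem{EGRZ} R.~J. Evans, S.~Goryainov, G.~Ryabov and D.~Zhao. On Neumaier Cayley graphs. arXiv:2602.05412.
\bibitem{GeK} H.-J. Ge and J.~H. Koolen. On co-edge-regular graphs with 4 distinct eigenvalues. arXiv:2503.12025.
\bibitem{GK18} G.~R.~W. Greaves and J.~H. Koolen. Edge-regular graphs with regular cliques. \emph{European J. Combin.} 71:194--201, 2018.
\bibitem{GK19} G.~R.~W. Greaves and J.~H. Koolen. Another construction of edge-regular graphs with regular cliques. \emph{Discrete Math.} 342, 2019. arXiv:1810.07454.
\bibitem{GT25} G.~R.~W. Greaves and Z.~K. Tan. Neumaier graphs from cyclotomy with small coherent rank. arXiv:2504.12026.
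\bibitem{GT26} G.~R.~W. Greaves and Z.~K. Tan. Neumaier graphs of coherent rank five. arXiv:2609.02218.
\bibitem{H73} A.~J. Hoffman. On spectrally bounded graphs. In \emph{A Survey of Combinatorial Theory}, North-Holland, 1973.
\bibitem{JMTZ} Z.~Jin, A.~Milojevi\'c, I.~Tomon and S.~Zhang. From small eigenvalues to large cuts, and Chowla's cosine problem. arXiv:2509.03490.
\bibitem{KKY} H.~K. Kim, J.~H. Koolen and J.~Y. Yang. A structure theory for graphs with fixed smallest eigenvalue. \emph{Linear Algebra Appl.} 504:1--13, 2016.
\bibitem{N79} A.~Neumaier. Strongly regular graphs with smallest eigenvalue $-m$. \emph{Arch. Math.} 33:392--400, 1979.
\bibitem{N81} A.~Neumaier. Regular cliques in graphs and special $1\frac12$-designs. In \emph{Finite Geometries and Designs}, London Math. Soc. Lecture Note Ser. 49, 1981.
\bibitem{YK} J.~Y. Yang and J.~H. Koolen. On the order of regular graphs with fixed second largest eigenvalue. arXiv:1809.01888.
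\end{thebibliography}

\end{document}
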